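\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}

\title[Linear bounds for the Slater--V\'elez permutation]{Linear bounds for the Slater--V\'elez permutation and its differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Slater--V\'elez sequence is the greedy sequence of distinct positive integers with distinct consecutive absolute differences. Slater and V\'elez proved that every positive integer occurs as a term, and Floros recently proved that every positive integer occurs as a difference. We determine, up to constant factors, when each integer occurs: the $n$th term and the $n$th difference both have order exactly $n$. We also show that if arbitrary sets of values and differences of small upper density are forbidden, the greedy rule still uses every permitted value and every permitted difference exactly once, at a linear rate.
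\end{abstract}

\maketitle

\section{Introduction}

Let $\N$ be the set of positive integers. Put $a_1=1$, and let $a_{n+1}$ be the least unused positive integer for which $d_n=|a_{n+1}-a_n|$ differs from $d_1,\dots,d_{n-1}$. This defines the \emph{Slater--V\'elez sequence}
\[
1,2,4,7,3,8,14,5,12,20,6,16,27,9,21,34,10,\dots
\]

\subsection*{Previous results}
Slater and V\'elez \cite{SV} proved in 1977 that $(a_n)$ is a permutation of $\N$, and asked whether $(d_n)$ is one too. Floros \cite{F} answered this affirmatively in 2026. These statements are qualitative: they do not say when a given integer appears.

The usual count of excluded candidates gives $a_n,d_n\le 3n$. Sloane observed numerically that the points $(n,a_n)$ appear to lie on three lines, of slopes about $0.56$, $1.40$ and $2.24$ \cite{OEIS}, and Ekhad and Zeilberger \cite{EZ} studied this pattern heuristically. To our knowledge, no linear lower bound has been proved for either $a_n$ or $d_n$.

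\subsection*{New results}

\begin{theorem}\label{thm:main}
In the Slater--V\'elez sequence, every $m\in\N$ occurs among the first $400m$ terms, and every $h\in\N$ occurs among the first $8000h$ differences. Consequently, for all $n\ge1$,
\[
\frac{n}{400}\le a_n\le 3n,\qquad \frac{n}{8000}\le d_n\le 3n .
\]
\end{theorem}

This contains the two permutation theorems above and gives the exact order of growth of both permutations and of their inverses. The constants are not optimal, and we do not prove the three-line observation.

The conclusion survives the removal of a positive proportion of the values and differences. Let $S,\Delta\subseteq\N$ and $a_1\in S$. At \emph{step $t$}, the move from $a_t$ to $a_{t+1}$, call a value \emph{available} if it lies in $S\setminus\{a_1,\dots,a_t\}$. Call a difference \emph{available} if it lies in $\Delta\setminus\{d_1,\dots,d_{t-1}\}$. The \emph{$(S,\Delta)$-greedy sequence} takes $a_{t+1}$ to be the least available value $v$ for which $|v-a_t|$ is available. It stops if there is no such $v$.

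\begin{theorem}\label{thm:dense}
Suppose that
\[
\limsup_{L\to\infty}\frac{|\{1,\dots,L\}\setminus S|+|\{1,\dots,L\}\setminus\Delta|}{L}<10^{-5}.
\]
Then for every $a_1\in S$ the $(S,\Delta)$-greedy sequence is infinite, its terms list each element of $S$ exactly once, and its differences list each element of $\Delta$ exactly once. Every sufficiently large $m\in S$ occurs among the first $500m$ terms, and every sufficiently large $h\in\Delta$ occurs among the first $30000h$ differences.
\end{theorem}

For example, the greedy rule orders the composite numbers so that the consecutive absolute differences are exactly the nonsquares, each occurring once. Some density hypothesis is necessary: if $S$ is the set of odd numbers, no odd difference can occur.

We can also start from any admissible initial segment. The bounds depend only on its length, however large its entries are.

\begin{corollary}\label{cor:seed}
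Let $a_1,\dots,a_N$ be distinct positive integers with distinct consecutive absolute differences, and continue by the Slater--V\'elez rule. Then every $m\in\N$ occurs among the first $400m+2001N$ terms, and every $h\in\N$ occurs among the first $8000h+86001N$ differences.
\end{corollary}

All three results follow from one estimate.

\begin{theorem}\label{thm:finite}
Suppose that $\N\setminus S$ and $\N\setminus\Delta$ are finite. Let $(a_t)$ be an $(S,\Delta)$-greedy sequence, and put
\[
R=a_1-1+|\N\setminus S|+|\N\setminus\Delta|.
\]
\begin{enumerate}
\item[(a)] Every $m\in S$ occurs among the first $400(m+R)$ terms.
\item[(b)] Every $h\in\Delta$ occurs among the first $8000h+17200R$ differences.
\end{enumerate}
\end{theorem}

\subsection*{Method}
Floros observed that an ascent which skips an available difference can be paired with an earlier descent (Lemma~\ref{lem:block} below). He applied this to one missing difference. We apply it to all skipped differences at once. When $R=0$, this shows that an ascent at time $t$ has length at most $3t/2$.

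If a small value $m$ stays unused, then almost every number $a_t-m$ is an earlier difference. Differences above $3t/2$ come only from descents, and this forces terms above $3t/2$ to be rare. A second count shows that such terms must be common, which proves (a).

For (b) we follow \cite{F} in combining the pairing with the identity $a_t=a_{t+1}+d_t$ for descents. The inequality in \cite{F} has a margin of order $X$ in sums of order $X^2$. By also counting the values and differences consumed by ascents, we obtain a margin of order $X^2$.

The proofs are self-contained and use no computation.

\section{Ascents}

In Sections 2--4 we assume the hypotheses of Theorem~\ref{thm:finite}. Step $t$ is an \emph{ascent} if $a_{t+1}>a_t$, and a \emph{descent} otherwise. Write $x_+=\max(x,0)$. Comparison with an integral gives, for real $U\ge0$ and $c>0$,
\begin{equation}\label{eq:tri}
\sum_{v\ge1}(U-v)_+\le\frac{U^2}{2},\qquad
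\sum_{i\ge0}(U-ci)_+\ge\frac{U^2}{2c}.
\end{equation}

At step $t$ there are $t+|\N\setminus S|$ unavailable values and $t-1+|\N\setminus\Delta|$ unavailable differences. Each unavailable difference excludes at most two candidates. So the sequence is infinite, and for all $t\ge1$
\begin{equation}\label{eq:upper}
a_{t+1}\le 3t-1+2R,\qquad a_t\le 3t+2R .
\end{equation}
(For the second bound at $t=1$, use $a_1\le R+1$.) Since the terms are positive integers, there are infinitely many ascents.

\begin{lemma}[cf.\ \cite{F}]\label{lem:block}
Let step $t$ be an ascent. Suppose that the difference $e<d_t$ is available at step $t$ and that $a_t+e\in S$. Then there is $j<t$ with $a_j=a_t+e$ and $a_{j+1}<a_t$.
\end{lemma}

\begin{proof}
The value $a_t+e<a_{t+1}$ was rejected at step $t$ although $e$ was available. Hence $a_t+e=a_j$ for some $j<t$. At step $j$, both the value $a_t$ and the difference $e$ were available, so $a_{j+1}\le a_t$. Equality would give $d_j=e$, which is impossible because $e$ is still available at step $t$.
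\end{proof}

\begin{lemma}\label{lem:short}
If step $t$ is the $k$th ascent, then
\[
d_t\le t+R+\min(k-1,\,t-k)\le \tfrac32t+R .
\]
\end{lemma}

\begin{proof}
Call $j<t$ a \emph{crossing} if $a_j>a_t>a_{j+1}$, and let $c$ be the number of crossings. Crossings are descents, so $c\le t-k$. There is an ascent between any two crossings, and another after the last crossing and before step $t$. So $c\le k-1$.

Consider the integers $e$ with $1\le e<d_t$. At most $t-1+|\N\setminus\Delta|$ of them are unavailable at step $t$, and at most $|\N\setminus S|$ have $a_t+e\notin S$. By Lemma~\ref{lem:block}, the remaining ones give distinct crossings. Thus $d_t-1\le t-1+R+c$. Finally, $\min(k-1,t-k)\le(t-1)/2$.
\end{proof}

\begin{lemma}\label{lem:many}
Let step $t_k$ be the $k$th ascent. Then
\[
t_k\le 3k+2R,\qquad d_{t_k}\le 4k-1+3R,\qquad a_{t_k+1}\le 9k-1+8R .
\]
\end{lemma}

\begin{proof}
The first bound implies the other two, by Lemma~\ref{lem:short} and \eqref{eq:upper}. Assume that all three hold for the indices below $k$, and suppose that $t_k>T:=3k+2R$. Every ascent among the first $T$ steps is then one of $t_1,\dots,t_{k-1}$. The signed differences telescope, so
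\[
\sum_{t=1}^Td_t
=2\sum_{\substack{t\le T\\ t\text{ ascent}}}d_t+a_1-a_{T+1}
\le 2\sum_{i=1}^{k-1}(4i+3R)+R\le 4k^2+6kR .
\]
But the $d_t$ are distinct positive integers, so their sum is at least $T^2/2\ge\frac92k^2+6kR$. This is a contradiction.
\end{proof}

\section{The values: proof of Theorem~\ref{thm:finite}(a)}

Put $K=m+R$. If $K=1$, then $m=1=a_1$ and we are done. Assume $K\ge2$, put $n=400K$, and suppose that $m\notin\{a_1,\dots,a_n\}$. Define
\[
B_t=\tfrac32t+R,\qquad X=\tfrac12B_n,\qquad \lambda_t=(a_t-B_t)_+ .
\]
From these definitions and \eqref{eq:upper}, for $t\le n$,
\begin{equation}\label{eq:sizes}
n\le\tfrac43X,\qquad K\le\frac X{300},\qquad a_t\le2B_t\le4X,\qquad \lambda_t\le B_t\le2X .
\end{equation}
We shall obtain incompatible bounds for
\[
Q=\sum_{t=1}^n\min(\lambda_t,a_{t+1}).
\]

\subsection*{Step 1: matching terms with earlier differences}
Call $t\le n$ \emph{exceptional} if $t=n$, or $a_{t+1}<m$, or $a_t-m\in\N\setminus\Delta$. Since the terms are distinct, there are at most $1+(m-1)+R=K$ exceptional indices.

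Let $t\le n$ be nonexceptional with $a_t>m$. Then $a_{t+1}>m$, although the value $m$ is available at step $t$. So the difference $a_t-m\in\Delta$ has already been used:
\begin{equation}\label{eq:match}
a_t-m=d_{j(t)}\quad\text{for some } j(t)<t .
\end{equation}
The map $t\mapsto j(t)$ is injective, again because the terms are distinct.

\subsection*{Step 2: an upper bound for $Q$}
For $t$ as in \eqref{eq:match} we have $B_{j(t)}<B_t$, so
\[
(a_t-m-B_t)_+\le(d_{j(t)}-B_{j(t)})_+ .
\]
The quantity $(a_t-m-B_t)_+$ vanishes if $a_t<m$, and is at most $2X$ if $t$ is exceptional. It is always at least $\lambda_t-m$. Summing over $t$ gives
\begin{equation}\label{eq:excess}
\sum_{t=1}^n\lambda_t-mn\le\sum_{t=1}^n(d_t-B_t)_++2XK .
\end{equation}
Next, for every $t$,
\[
(d_t-B_t)_+=\lambda_t-\min(\lambda_t,a_{t+1}).
\]
For a descent this follows from $d_t=a_t-a_{t+1}$. For an ascent, the left side is zero by Lemma~\ref{lem:short}, and the right side is zero because $a_{t+1}>a_t\ge\lambda_t$. Substituting in \eqref{eq:excess} and using \eqref{eq:sizes}, we obtain
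\begin{equation}\label{eq:Qupper}
Q\le mn+2XK\le\tfrac{10}3XK\le\frac{X^2}{90}.
\end{equation}

\subsection*{Step 3: the terms must often exceed $B_t$}
The matching \eqref{eq:match} and the bound $a_t\le4X$ also give
\[
\sum_{t=1}^na_t\le\sum_{t=1}^{n-1}d_t+mn+4XK .
\]
For $t<n$, put $x_t=\min(a_t,a_{t+1})$ and $y_t=\max(a_t,a_{t+1})$. Since $3x_t-y_t=a_t+a_{t+1}-2d_t$, it follows that
\begin{equation}\label{eq:linear}
\sum_{t=1}^{n-1}(3x_t-y_t)\le2mn+8XK .
\end{equation}
Each positive integer is an endpoint of at most two steps, so \eqref{eq:tri} gives
\begin{equation}\label{eq:distinct}
\sum_{t=1}^{n-1}\bigl[(X-x_t)+(X-y_t)_+\bigr]\le2\sum_{v\ge1}(X-v)_+\le X^2 .
\end{equation}
Define the decreasing function
\[
w(y)=3X-y+3(X-y)_+ .
\]
Adding three times \eqref{eq:distinct} to \eqref{eq:linear} eliminates $x_t$:
\begin{equation}\label{eq:wupper}
\sum_{t=1}^{n-1}w(y_t)\le3X^2+2mn+8XK .
\end{equation}
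We have $w(0)=6X$, $w(2X)=X>0$ and $\int_0^{2X}w(y)\,dy=\frac{11}2X^2$. The points $B_2=R+3,\dots,B_n=2X$ have spacing $\frac32$. Hence
\begin{equation}\label{eq:wlower}
\sum_{t=2}^nw(B_t)\ge\frac23\int_{R+3}^{2X}w(y)\,dy\ge\tfrac{11}3X^2-4X(R+3).
\end{equation}

Put $\ell_t=w(B_t)-w(B_t+\lambda_t)\ge0$. For $i\in\{t,t+1\}$ we have
\[
w(a_i)\ge w(B_i+\lambda_i)=w(B_i)-\ell_i\ge w(B_{t+1})-\ell_i .
\]
Therefore $w(y_t)\ge w(B_{t+1})-\ell_t-\ell_{t+1}$. Summing over $t<n$ and using \eqref{eq:wupper} and \eqref{eq:wlower}, we get
\[
2\sum_{t=1}^n\ell_t\ge\tfrac23X^2-4X(R+3)-2mn-8XK\ge\tfrac23X^2-18XK .
\]
The last inequality uses $2mn\le4mX$ and $12\le6K$. Since $K\le X/300$,
\begin{equation}\label{eq:loss}
\sum_{t=1}^n\ell_t\ge\tfrac3{10}X^2 .
\end{equation}

\subsection*{Step 4: a lower bound for $Q$}
The slopes of $w$ are $-4$ and $-1$, so $\ell_t\le4\lambda_t$. Also $\ell_t\le w(B_t)-w(2B_t)$, because $\lambda_t\le B_t$. Now
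\[
w(B)-w(2B)=
\begin{cases}
4B,&0\le B\le X/2,\\
3X-2B,&X/2\le B\le X,\\
B,&X\le B\le2X,
\end{cases}
\]
so $\ell_t\le2X$. Put $Y=\frac3{20}X$. The two bounds on $\ell_t$ give $\min(\lambda_t,Y)\ge\frac3{40}\ell_t$. By \eqref{eq:loss},
\[
\sum_{t=1}^n\min(\lambda_t,Y)\ge\tfrac9{400}X^2=Y^2 .
\]
On the other hand,
\[
\min(\lambda_t,Y)\le\min(\lambda_t,a_{t+1})+(Y-a_{t+1})_+,
\]
and $\sum_t(Y-a_{t+1})_+\le Y^2/2$ by \eqref{eq:tri}. Thus
\[
Q\ge\frac{Y^2}2=\frac{9X^2}{800}>\frac{X^2}{90},
\]
contradicting \eqref{eq:Qupper}. This proves (a). \qed

\section{The differences: proof of Theorem~\ref{thm:finite}(b)}

In this section put
\[
X=10h+21R,\qquad n=400(2X+R)=8000h+17200R .
\]
Suppose that $h\notin\{d_1,\dots,d_n\}$. Then $h$ is available at each of the first $n$ steps. Let $\mathcal A$ and $\mathcal D$ be the sets of ascents and descents among these steps, and define
\[
g_t=(2X-a_t)_+,\qquad p_t=(X-a_{t+1})_++(X-d_t)_+ .
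\]
We shall obtain incompatible bounds for $\sum_{t\in\mathcal A}p_t$.

\subsection*{The upper bound}
By part (a), every element of $S$ up to $2X$ occurs among $a_1,\dots,a_n$. Hence
\begin{equation}\label{eq:total}
\sum_{t\in\mathcal A}g_t+\sum_{t\in\mathcal D}g_t\ge2X^2-X-2XR .
\end{equation}
Call $t\in\mathcal A$ \emph{good} if $d_t>h$ and $a_t+h\in S$. At most $h-1+R$ elements of $\mathcal A$ are not good, and each has $g_t\le2X$.

By Lemma~\ref{lem:block}, each good $t$ has a partner $j\in\mathcal D$ with $a_j=a_t+h$, and so $g_t\le g_j+h$. Distinct good ascents have distinct partners. Consider only the good $t$ with $g_t>0$. Their starting values and those of their partners are all distinct and lie in $[1,2X+h]$. So there are at most $X+h/2$ such $t$. Therefore
\[
\sum_{t\in\mathcal A}g_t\le\sum_{t\in\mathcal D}g_t+h\Bigl(X+\frac h2\Bigr)+2X(h-1+R).
\]
Combining this with \eqref{eq:total} gives
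\begin{equation}\label{eq:desc}
\sum_{t\in\mathcal D}g_t\ge X^2+\frac X2-\frac32hX-2RX-\frac{h^2}4 .
\end{equation}
For a descent we have $a_t=a_{t+1}+d_t$, so $p_t\ge g_t$. The terms are distinct and so are the differences, whence
\[
\sum_{t=1}^np_t\le2\sum_{v=1}^{X}(X-v)=X^2-X .
\]
Subtracting \eqref{eq:desc} and using $h\le X/10$, we obtain
\begin{equation}\label{eq:Pupper}
\sum_{t\in\mathcal A}p_t\le\Bigl(\frac32(h-1)+2R+\frac h{40}\Bigr)X .
\end{equation}

\subsection*{The lower bound}
For $k\le X$, Lemma~\ref{lem:many} gives $t_k\le3X+2R\le n$, so $t_k\in\mathcal A$. It also gives
\[
p_{t_k}\ge\bigl(X-3(R+1)-4(k-1)\bigr)_++\bigl(X-8(R+1)-9(k-1)\bigr)_+ .
\]
The right side vanishes for $k>X$. Since $X\ge8(R+1)$, we may apply \eqref{eq:tri}:
\begin{equation}\label{eq:Plower}
\begin{split}
\sum_{t\in\mathcal A}p_t&\ge\frac{(X-3(R+1))^2}8+\frac{(X-8(R+1))^2}{18}\\
&\ge\Bigl(\frac{13}{72}X-\frac{59}{36}(R+1)\Bigr)X .
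\end{split}
\end{equation}
Comparing \eqref{eq:Pupper} with \eqref{eq:Plower} and multiplying by $72/X$ yields
\[
13X\le110h+262R+10 .
\]
But $13X=130h+273R$ and $h\ge1$. This contradiction proves (b). \qed

\section{Deduction of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:finite} with $S=\Delta=\N$ and $a_1=1$, so that $R=0$. This gives the first assertion. No value or difference is repeated, so taking $m=a_n$ and $h=d_n$ gives $n\le400a_n$ and $n\le8000d_n$. The upper bounds follow from \eqref{eq:upper} and $d_n<\max(a_n,a_{n+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $n$ be large. Form $S'$ and $\Delta'$ by adjoining all integers greater than $4n$ to $S$ and $\Delta$. Consider the $(S',\Delta')$-greedy sequence starting at $a_1$. By hypothesis, its parameter satisfies $R\le4\cdot10^{-5}n$ once $n$ is large enough.

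By \eqref{eq:upper}, its first $n+1$ terms are at most $4n$, and hence so are its first $n$ differences. These terms and differences therefore lie in $S$ and $\Delta$. Since $S\subseteq S'$ and $\Delta\subseteq\Delta'$, induction shows that each of these $n$ steps is also the least legal choice for $(S,\Delta)$. So the two greedy sequences agree for $n$ steps. As $n$ can be arbitrarily large, the $(S,\Delta)$-greedy sequence is infinite.

If $m\le n/500$, then $400(m+R)\le0.816\,n$. If $h\le n/30000$, then $8000h+17200R\le(0.267+0.688)n<n$. By Theorem~\ref{thm:finite}, for all large $n$, the first $n$ terms contain every $m\in S$ with $m\le n/500$, and the first $n$ differences contain every $h\in\Delta$ with $h\le n/30000$. The greedy rule excludes repetitions, so all the assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seed}]
At most $N+2(N-1)$ candidates for $a_{N+1}$ are excluded, so $a_{N+1}\le3N-1$. The tail $a_{N+1},a_{N+2},\dots$ is $(S,\Delta)$-greedy for
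\[
S=\N\setminus\{a_1,\dots,a_N\},\qquad\Delta=\N\setminus\{d_1,\dots,d_N\},
\]
and its parameter satisfies $R\le5N$. Apply Theorem~\ref{thm:finite} to the tail and add $N$ to the indices. Values outside $S$ and differences outside $\Delta$ have already occurred by index $N$.
\end{proof}

\end{document}
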